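\documentclass[a4paper,12pt]{article}
\title{Multiplicativity determines the logarithmic\\ double ramification cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, mathrsfs, amsthm, geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\ca}[1]{{\mathcal{#1}}}
\newcommand{\ul}[1]{{\underline{#1}}}
\newcommand{\sub}{\subseteq}
\newcommand{\Mbar}{\overline{\ca M}}
\newcommand{\Jbar}{\overline{\ca J}}
\newcommand{\bDRC}{\mathrm{bDRC}}
\newcommand{\DRC}{\overline{\mathrm{DRC}}}
\newcommand{\trop}{\on{trop}}
\newcommand{\Pic}{\on{Pic}}
\renewcommand{\phi}{\varphi}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}


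\begin{document}
\maketitle

\begin{abstract}
Holmes, Pixton and Schmitt lifted the double ramification cycle to a class $\bDRC_a$ on blowups of the moduli space of stable curves, and showed that $\bDRC_a\cdot\bDRC_b=\bDRC_a\cdot\bDRC_{a+b}$. We prove that this relation characterises their class. In every positive genus, it is the only lift to the logarithmic Chow ring which satisfies the relation and is compatible with relabelling and forgetting markings. If the cycle is prescribed only over curves with rational tails, the solutions are exactly the classes $m^{-2g}\bDRC_{ma}$ for $m\ge1$. We also show that no solution lives on a fixed blowup, and that in the whole small $b$-Chow ring uniqueness holds in genus $1$ and fails in every higher genus.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Fix a genus $g\ge1$. By \emph{ramification data} we mean a vector of integers $\ul a=(a_1,\dots,a_n,k)$ with $n\ge1$ and $\sum_ia_i=k(2g-2)$. The double ramification cycle $\DRC_{\ul a}\in\on{CH}^g_{\bb Q}(\Mbar_{g,n})$ is a virtual class for the locus of curves on which $\omega^{\otimes k}(-\sum_ia_ix_i)$ is trivial. Building on \cite{Hol}, Holmes, Pixton and Schmitt lifted it to a class $\bDRC_{\ul a}$ in the small $b$-Chow ring $\on{bCH}_{\bb Q}(\Mbar_{g,n})$, the colimit under pullback of the Chow rings of the regular modifications of $\Mbar_{g,n}$. Their main results \cite[Theorems 1.1 and 1.2]{HPS} say that $\bDRC_{\ul a}$ pushes forward to $\DRC_{\ul a}$, and that the classes $D_{\ul a}=\bDRC_{\ul a}$ satisfy
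\begin{equation}\label{eq:mult}
D_{\ul a}\cdot D_{\ul b}=D_{\ul a}\cdot D_{\ul a+\ul b},
\end{equation}
which the classes $\DRC_{\ul a}$ do not. The lift lies in the subring $\on{logCH}_{\bb Q}(\Mbar_{g,n})$ of classes defined on logarithmic blowups \cite[\S9]{HPS}, and is now usually called the logarithmic double ramification cycle.

The relation \eqref{eq:mult} has since been extended to a $\on{GL}_r(\bb Z)$-invariance for arbitrary families of prestable curves \cite[Theorem 5.3]{HS}, connected with product formulae in logarithmic Gromov--Witten theory \cite{Her}, \cite{Ran}, and lifted to $K$-theory \cite{ACH}. The class itself is tautological \cite{HS}, \cite{MR}, and is given by an explicit formula \cite{HMPPS}. These results all concern one particular solution of \eqref{eq:mult}. The only statement we know about arbitrary solutions is the computer calculation in \cite[\S8]{HPS}, by which no extension of the cycle from compact type to $\on{CH}_{\bb Q}(\Mbar_{1,3})$ is multiplicative.

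In this paper we strengthen the existence theorem of \cite{HPS} to an existence and uniqueness theorem, and find all logarithmic solutions.

\begin{definition}\label{def:system}
A \emph{multiplicative system} is a collection of classes $D_{\ul a}\in\on{bCH}^g_{\bb Q}(\Mbar_{g,n})$, one for every $n\ge1$ and every vector $\ul a$ of ramification data, such that
\begin{enumerate}[label=(\roman*)]
\item the classes are compatible with permuting the markings, and with pullback along the map forgetting a marking of weight $0$;
\item the pushforward of $D_{\ul a}$ to $\Mbar_{g,n}$ agrees with $\DRC_{\ul a}$ on the open locus of curves with rational tails;
\item the relation \eqref{eq:mult} holds.
\end{enumerate}
The system is \emph{logarithmic} if all $D_{\ul a}$ lie in $\on{logCH}_{\bb Q}(\Mbar_{g,n})$.
\end{definition}

For $g\ge2$ one may either allow all $k$ or only $k=0$; our results hold under both conventions. For $g=1$ the twist is trivial on fibres and we take $k=0$. We omit $k$ from the notation when it is zero.

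\begin{theorem}\label{thm:log}
The logarithmic multiplicative systems are exactly the systems
\[
D_{\ul a}=m^{-2g}\,\bDRC_{m\ul a},\qquad m=1,2,3,\dots.
\]
In particular there is exactly one logarithmic multiplicative system which pushes forward to $\DRC$, namely $\bDRC$.
\end{theorem}

The classes are not assumed to be tautological, and the conclusion holds modulo rational equivalence. Thus all the boundary terms in the formula of \cite{HMPPS} are forced by \eqref{eq:mult}, once one knows the cycle on curves with rational tails and the value $D_{\ul 0}=(-1)^g\lambda_g$. Holmes and Schwarz \cite{HS} determine the logarithmic cycle in a different way, from an invariance under twisting; their input is the ordinary cycle for all families of prestable curves.

Most of our argument applies to arbitrary modifications, where it gives the following.

\begin{theorem}\label{thm:b}
Let $D$ be any multiplicative system.
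\begin{enumerate}
\item If $D_{\ul a}$ is numerically equivalent to $\bDRC_{\ul a}$ for the single vector $\ul a=(g,-1,\dots,-1)$, then $D=\bDRC$.
\item For $n\ge g+2$, there is no regular modification of $\Mbar_{g,n}$ on which all the classes $D_{(a_1,\dots,a_n)}$ are defined.
\end{enumerate}
\end{theorem}

So the ordinary Chow rings contain no multiplicative system in any genus. One might hope to drop the word `logarithmic' from the uniqueness statement in Theorem \ref{thm:log}, or to prove it for one value of $n$ at a time. Our last result settles both questions.

\begin{theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item For $g=1$, the only multiplicative system which pushes forward to $\DRC$ is $\bDRC$. For every $g\ge2$ there are infinitely many.
\item For fixed $(g,n)\ne(1,1)$, there are infinitely many collections of classes $D_{\ul a}\in\on{logCH}^g_{\bb Q}(\Mbar_{g,n})$ which push forward to $\DRC_{\ul a}$ and satisfy \eqref{eq:mult}.
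\end{enumerate}
\end{theorem}

We do not classify the non-logarithmic systems.

The idea of the proof is to view $D_{b-y_1-\dots-y_g}$, for $b$ a divisor of degree $g$, as a family of zero-cycles in the variables $y_j$. Over a one-parameter degeneration its multidegree gives a finitely supported measure on the tropical jacobian. In Section \ref{sec:level} we show that \eqref{eq:mult} makes this measure uniform on a coset of a finite subgroup, much as in the theorem of Kawada and It\^o on idempotent measures \cite{KI}, and that by monodromy the subgroup is the full $m$-torsion for some $m$. In Section \ref{sec:comparison} we pass from this numerical information to equalities of cycle classes: the difference between $D_{\ul a}$ and $m^{-2g}\bDRC_{m\ul a}$ is idempotent for a convolution product, and is nilpotent if its multidegrees vanish. In Section \ref{sec:log} we show that they do vanish for a logarithmic system. Theorem \ref{thm:sharp} is proved in Section \ref{sec:failure}.

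\subsection*{Notation and setup}

The base field $\Bbbk$ is algebraically closed of characteristic zero, and all Chow groups and divisors have rational coefficients unless called integral. We write $\ca J$ for the universal jacobian of line bundles of multidegree zero, and $e$ for its unit section.

A \emph{function field} is a finitely generated extension $F$ of $\Bbbk$, and a \emph{model} of $F$ is a smooth projective variety with function field $F$. A \emph{place} of $F$ is a valuation $v=q\cdot\on{ord}_W$, with $q\in\bb Q_{\ge0}$ and $W$ a prime divisor on a model; this includes the trivial valuation. Its valuation ring is $\ca O_v$ and its residue field is $\kappa(v)$. Places restrict to places on subfields and extend to larger function fields, and every point of a variety is the centre of a place. A \emph{measure} on a set is a finitely supported function to $\bb Q$; it may take negative values.

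\section{Integration in the $b$-Chow ring}\label{sec:integration}

For a function field $F$, let $B^*(F)$ be the colimit of the Chow rings of its models. An inclusion of function fields induces an injective ring homomorphism, which we omit from the notation.

Let $X$ be a geometrically integral variety of dimension $r$ over $F$, and let $\alpha\in B^*(F(X))$. A \emph{flat model} for $\alpha$ consists of a model $T$ of $F$, a flat projective map $\pi\colon\ca X\to T$ from a variety with function field $F(X)$, and an operational class on $\ca X$ (also written $\alpha$) which pulls back to $\alpha$ on a resolution. Flat models exist by flattening \cite{RG}. We set
\[
\int_X\alpha=\pi_*(\alpha\cap[\ca X])\in B^{*-r}(F).
\]
By flatness this commutes with pullback along any dominant map $T'\to T$ of smooth projective varieties. Hence it is independent of the flat model and commutes with extension of $F$. It is $B^*(F)$-linear, and $\int_{X\times X'}=\int_X\int_{X'}$. Flattening is used in the same way for generically finite maps in \cite{DF}.

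Suppose now that $\alpha$ has codimension $r$, and let $v$ be a non-trivial place of $F$. Write the special fibre of the normalisation of $\ca X\times_T\on{Spec}\ca O_v$ as $\sum_we_wW_w$, with the components indexed by the corresponding places $w$ of $F(X)$ above $v$. The \emph{multidegree} of $\alpha$ at $v$ is the measure on the set of places above $v$ given by
\[
\alpha_v(w)=e_w\deg_{\kappa(v)}(\alpha\cap[W_w])
\]
at these places, and by zero at the others. For a product of divisor classes this is the measure of Chambert-Loir \cite{CL}. It is independent of the flat model, since by the projection formula a component contracted in a lower model has degree zero. Its total mass is $\int_X\alpha$. For trivial $v$ we put this mass at the trivial place.

Let $p\in T$ be the centre of $v$. Normalisation is finite, so each $W_w$ maps onto a component of $\ca X_p\otimes\kappa(v)$, and $\sum_we_wW_w$ pushes forward to the fundamental cycle of this fibre. In particular $\alpha_v(w)$ is a positive multiple of the degree of $\alpha$ on any geometric component of the image of $W_w$, these components being conjugate.

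If $\phi$ is a Cartier divisor on a projective variety and $w$ a place of its function field, we write $\phi(w)$ for the valuation of a local equation of $\phi$. These numbers determine $\phi$ up to pullback to higher models. We call a Cartier divisor $\phi$ on $\ca X$ \emph{vertical} if its support does not dominate $T$. In that case $\pi_*(\alpha\cap\phi\cap[\ca X])$ is a class of codimension $1$ supported on a proper closed subset of $T$, so it is an actual divisor $\langle\alpha,\phi\rangle$. This divisor represents $\int_X\alpha\phi$, and its formation again commutes with dominant base change. Choosing $T$ so that $v$ is centred on a prime divisor, we read off
\begin{equation}\label{eq:green}
\langle\alpha,\phi\rangle(v)=\sum_w\alpha_v(w)\,\phi(w).
\end{equation}

\begin{lemma}\label{lem:formal}
Let $X$ and $X'$ be geometrically integral varieties over $F$ of dimensions $r$ and $s$, let $\alpha\in B^r(F(X))$, and let $v$ be a place of $F$.
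\begin{enumerate}
\item If $v'$ extends $v$ to a function field $F'\supseteq F$, then $\alpha_{v'}$ pushes forward to $\alpha_v$ under restriction of places to $F(X)$.
\item For $\beta\in B^s(F(X\times X'))$ we have $(\alpha\beta)_v=\sum_w\alpha_v(w)\,\beta_w$.
\item For $\gamma\in B^{r+s}(F(X\times X'))$, the measure $\gamma_v$ pushes forward to $(\int_{X'}\gamma)_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $v$ is trivial, then in each case the two measures are concentrated at the trivial place and have the same mass. Otherwise, any finite set of places above $v$ is realised by distinct vertical prime divisors on some model, so it is enough to integrate both measures against vertical divisors $\phi$. By \eqref{eq:green}, the first claim becomes the compatibility of $\langle\alpha,\phi\rangle$ with base change, and the others become
\[
\langle\alpha\beta,\phi\rangle=\langle\alpha,\langle\beta,\phi\rangle\rangle,\qquad\langle\gamma,\phi\rangle=\Big\langle\int_{X'}\gamma,\phi\Big\rangle.
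\]
Both follow from the projection formula in a tower of flat models.
\end{proof}

\section{Nilpotence lemma}\label{sec:nilpotence}

Voevodsky \cite{Voe} and Voisin \cite{Voi} proved that, for an algebraically trivial cycle $\alpha$ on a smooth projective variety, the external power $\alpha^{\boxtimes l}=\alpha\times\dots\times\alpha$ vanishes in the rational Chow group for $l$ large. We need a version for degenerating families. The induction in its proof is the one familiar from tensor nilpotence theorems such as that of \cite{Tho}.

\begin{lemma}[Nilpotence lemma]\label{lem:nil}
Let $X/F$ be geometrically integral of dimension $r$, and let $\alpha\in B^r(F(X))$ satisfy $\alpha_v=0$ for every place $v$ of $F$. Then $\alpha^{\boxtimes l}=0$ in $B^*(F(X^l))$ for some $l\ge1$.
\end{lemma}
\begin{proof}
Choose a flat model $\ca X\to T$. Every point of $T$ is the centre of a place, so $\alpha$ has degree zero on every irreducible component of every geometric fibre. Call a reduced locally closed subscheme $W\sub T$ \emph{good} if for some $l$ the operational class $\alpha^{\boxtimes l}$ is zero on the $l$-fold fibre power $\ca X^l_W$. We show by noetherian induction that every closed $W$ is good; the case $W=T$ gives the lemma.

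Let $p$ be a generic point of $W$, and take the disjoint union of resolutions of the components of the geometric fibre over $p$. On it $\alpha$ is a zero-cycle of degree zero on each connected component. It is therefore algebraically trivial, and some external power vanishes. Spreading out, we find an open neighbourhood $U$ of $p$ in $W$, a finite surjection $U'\to U$ with $U'$ smooth, and a smooth projective $\ca Y\to U'$ surjecting onto $\ca X_{U'}$, such that $\alpha^{\boxtimes l}=0$ on the smooth scheme $\ca Y^l_{U'}$. Pullback of rational operational classes along a proper surjection is injective, so $U$ is good, with exponent $l$.

By induction $W\setminus U$ is good, say with exponent $l'$. Let $\zeta$ be a cycle class on a scheme over $\ca X_W^{l+l'}$. Capping $\zeta$ with the first $l$ copies of $\alpha$ gives a class which vanishes over $U$, and so comes from a class supported over $W\setminus U$. The remaining $l'$ copies kill it. Hence $W$ is good.
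\end{proof}

\section{The generic curve and its jacobians}\label{sec:setup}

We use an auxiliary marking $x_0$, which always has weight zero. Choose a finite Galois cover $S\to\Mbar_{g,1}$ by a normal projective variety. We are free to replace $S$ by a larger cover. In particular we assume that the branches at the nodes of each fibre of the universal curve are defined over the residue field; this is possible because they form a finite $S$-scheme. Let $K$ be the function field of $S$, let $(C,x_0)$ be the curve over $K$, and let $J$ be its jacobian.

Let $\Lambda$ be the free abelian group on symbols $x_1,x_2,\dots$ of degree $1$ and, if twists are allowed, a symbol $\omega$ of degree $2g-2$. Write $\Lambda_d$ for the elements of degree $d$. We identify ramification data $\ul a$ with $a=\sum_ia_ix_i-k\omega\in\Lambda_0$. For a non-empty finite set $I$ of positive integers, put $K_I=K(C^I)$. We say $a\in\Lambda$ is \emph{supported in $I$} if it involves no $x_i$ with $i\notin I$; it then defines a line bundle on $C_{K_I}$, which we also call $a$.

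Pullback embeds $\on{bCH}_{\bb Q}(\Mbar_{g,I})$ in $B^*(K_I)$. By Definition \ref{def:system}(i), a multiplicative system thus gives classes $D_a\in B^g(K_I)$ for $a\in\Lambda_0$ supported in $I$, compatible with enlarging $I$ and with relabelling. It suffices to prove equalities between these.

\subsection*{The tropical jacobian}

Let $v$ be a place of a function field $F\supseteq K$. The reduction of $(C,x_0)$ has a dual metric graph $\Gamma_v$, depending only on $v|_K$. There is a retraction $\tau_v\colon C(F)\to\Gamma_v$ and a corresponding homomorphism $\trop_v\colon\Pic(C_F)\to\Pic(\Gamma_v)$, both compatible with extension of $(F,v)$. We use the following standard facts, for which see \cite{BR}, \cite[Expos\'e IX]{SGA}, and the slope formula in \cite[\S2]{KRZ}.
\begin{enumerate}[label=(T\arabic*)]
\item A point $L\in J(F)$ extends to $\ca J(\ca O_v)$ if and only if $\trop_v(L)=0$.
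\item The torsion subgroup of $\Pic^0(\Gamma_v)$ is $H_1(\Gamma_v,\bb Q/\bb Z)$. If the points of $J[N]$ are rational, then $\trop_v$ maps $J[N]$ onto $H_1(\Gamma_v,\frac1N\bb Z/\bb Z)$. This map is dual, under the Weil pairing, to the inclusion of the $N$-torsion of the toric part of the special fibre of $\ca J$.
\item Let $\ca N$ be a line bundle on a model of $F(C)$, and $x\in C(F(C))$ the tautological point. The pushforward of $c_1(\ca N)_v$ along $w\mapsto\tau_w(x)$ is an integral divisor on $\Gamma_v$ in the class $\trop_v(\ca N|_{C_F})$.
\end{enumerate}

\subsection*{The compactified jacobian}

Let $\Jbar\to\Mbar_{g,1}$ be the compactified jacobian of degree $0$ for a small non-degenerate stability condition \cite{KP}, \cite{HMPPS}. It is a smooth stack, proper and representable over $\Mbar_{g,1}$, and contains $\ca J$ as an open substack. It carries a universal quasi-stable curve with a line bundle $\ca L$, and we write $\eta\in\on{CH}^1_{\bb Q}(\Jbar)$ for the pushforward of $c_1(\ca L)^2$. The universal double ramification formula \cite{BHPSS} computes the class of the unit section of $\Jbar$; see \cite[Proposition 8.3]{BMP} and \cite[\S1.3]{HS}. We need only the following consequence.
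\begin{enumerate}[label=(J\arabic*)]
\item On some smooth logarithmic blowup of $\Jbar$, the pullback of $[e]$ is a polynomial with rational coefficients in $\eta$ and the boundary divisors.
\end{enumerate}

A point $L\in J(F)$ extends to a map from a model of $F$ to this blowup. Pulling back a boundary divisor $f$, we obtain a divisor $f(L)$. Pulling back $c_1(\ca L)$ and $\eta$, we obtain classes $\xi(L)\in B^1(F(C))$ and $\eta(L)=\int_C\xi(L)^2\in B^1(F)$. For $L=a\in\Lambda_0$, the preimage of $\ca J$ is the largest open on which $a$ extends to $\ca J$, so the pullback of $[e]$ is $\bDRC_a$ by the definition in \cite[\S5]{HPS}. (The sign of $a$ is immaterial, as inversion preserves $e$.)

The group scheme $\ca J$ acts on $\Jbar$ by tensor product, without changing the quasi-stable curve or the degrees of $\ca L$ on its components. Since $\ca J$ is smooth with connected fibres, the action lifts to logarithmic blowups and preserves each boundary divisor. Together with (T1) this gives:
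\begin{enumerate}[label=(J\arabic*),start=2]
\item If $\trop_v(L)=\trop_v(L')$, then $f(L)(v)=f(L')(v)$ and $\xi(L)_v=\xi(L')_v$.
\end{enumerate}

\section{The level of a multiplicative system}\label{sec:level}

Fix a multiplicative system $D$. From now on $y_1,\dots,y_g$ denote distinct markings not otherwise in use, $y$ is their sum, and $\int_y$ is integration over the corresponding copy of $C^g$. For $b\in\Lambda_g$ supported in $I$ we put
\[
\mu_b=\frac1{g!}D_{b-y}\in B^g(K_I(C^g)),
\]
and write $\mu_{b,v}$ for its multidegree at a place $v$ of $K_I$. When $y$ already occurs in the base field, we call the new variables $z$ instead.

By Definition \ref{def:system}(ii), the zero-cycle induced by $D_{\pm(b-y)}$ on the generic fibre $C^g_{K_I}$ is the pullback of $[e]$ along the map $y-b\colon C^g_{K_I}\to J_{K_I}$. This map has degree $g!$, so the zero-cycle pushes forward to $g![e]$. Hence, for $m\in\bb Z$ and $L\in J(K_I)$,
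\begin{equation}\label{eq:generic}
\int_yD_{\pm(b-y)}=g!,\qquad\Big(\int_y\mu_b\cdot\xi\big(m(y-b)+L\big)\Big)\Big|_{C_{K_I}}=c_1(L).
\end{equation}
This is our only use of condition (ii). In particular $\mu_{b,v}$ has mass $1$. The goal of this section is the following.

\begin{proposition}\label{prop:level}
There is a unique integer $m\ge1$, the \emph{level} of $D$, with the following property. For every $b\in\Lambda_g$ supported in $I$ and every place $v$ of $K_I$, the map $w\mapsto\trop_w(y-b)$ sends the support of $\mu_{b,v}$ into $\Pic^0(\Gamma_v)[m]$, and pushes $\mu_{b,v}$ forward to the uniform measure of mass $1$ on this group.
\end{proposition}

We first translate \eqref{eq:mult} into a statement about multidegrees.

\begin{lemma}\label{lem:key}
Let $b\in\Lambda_g$ and $c\in\Lambda_0$ be supported in $I$, and let $w$ lie in the support of $\mu_{b,v}$. Then $\mu_{b+c,w}=\mu_{y+c,w}$.
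\end{lemma}
\begin{proof}
By \eqref{eq:mult} we have $D_{b-y}D_{y+c-z}=D_{b-y}D_{b+c-z}$. Take multidegrees at $v$ in the variables $(y,z)$, and keep the places above $w$. Lemma \ref{lem:formal}(2) gives $\mu_{b,v}(w)\,\mu_{y+c,w}=\mu_{b,v}(w)\,\mu_{b+c,w}$.
\end{proof}

\begin{lemma}\label{lem:torsion}
For each $b\in\Lambda_g$ there is an $N\ge1$ such that $N\trop_w(y-b)=0$ for all $v$ and all $w$ in the support of $\mu_{b,v}$. The same $N$ works after enlarging $K$.
\end{lemma}
\begin{proof}
By \eqref{eq:generic} the class $\gamma=\int_y\mu_b\,\xi(y-b)$ vanishes on $C_{K_I}$, so it is represented by a vertical divisor. Choose $N$ so that $N$ times this divisor is integral, and so that $N\mu_b$ is an integral class on some model. By Lemma \ref{lem:formal}, $\gamma_v$ is the pushforward of $\sum_w\mu_{b,v}(w)\,\xi(y-b)_w$. Applying (T3) to $N\gamma$ and to $\xi(y-b)$, we find that $\sum_wN\mu_{b,v}(w)\trop_w(y-b)=0$. In other words
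\begin{equation}\label{eq:sum}
N\trop_v(b)=\sum_w\big(N\mu_{b,v}(w)\big)\trop_w(y),
\end{equation}
where the coefficients are integers. This persists, with the same $N$, on enlarging $K$ or $I$. So $N\trop_v(b)$ can be read off from $\mu_{b,v}$.

Replace $N$ by a multiple for which \eqref{eq:sum} also holds when $b$ is a sum of $g$ distinct markings. If $w$ is in the support of $\mu_{b,v}$, then $\mu_{b,w}=\mu_{y,w}$ by Lemma \ref{lem:key}, and so $N\trop_w(b)=N\trop_w(y)$.
\end{proof}

Let $\rho_{b,v}$ be the pushforward of $\mu_{b,v}$ along $w\mapsto\trop_w(y-b)$. It is a measure on $H_1(\Gamma_v,\bb Q/\bb Z)$, and by Lemma \ref{lem:formal}(1) it is unchanged on enlarging $K$ or $I$ and extending $v$.

\begin{lemma}\label{lem:constant}
The measure $\rho_{b,v}$ depends only on $b$ and on the stable graph $\Gamma$ underlying $\Gamma_v$. The resulting measures $\rho_{b,\Gamma}$ are compatible with pushforward along isomorphisms and edge contractions of stable graphs.
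\end{lemma}
\begin{proof}
Take $N$ as in Lemma \ref{lem:torsion}, and enlarge $K$ so that the points of $J[N]$ are rational. The groups $H_1(\Gamma,\frac1N\bb Z/\bb Z)$ are the stalks of a constructible \'etale sheaf $\mathscr H$ on $\Mbar_{g,1}$, with generisation maps given by contraction. We must show that the $\rho_{b,v}$ are the germs of a global section of the sheaf of group rings $\bb Q[\mathscr H]$.

Choose a flat model $\ca X\to T$ for $\mu_b$ such that $T$ maps to $S$, and such that $y-b-t$ extends to a morphism $\ca X\to\Jbar$ for every $t\in J[N]$. Let $U_t\sub\ca X$ be the preimage of $\ca J$ under this morphism. By (T2) the pullback of $\mathscr H$ to $T$ is a quotient of the constant sheaf $J[N]$. By (T1), the centre of a place $w$ lies in $U_t$ if and only if $\trop_w(y-b)=\trop_w(t)$. So in the fibre over $p\in T$, the opens $U_t$ and $U_{t'}$ coincide if $t$ and $t'$ have the same image in $\mathscr H_p$, and are disjoint otherwise. Sorting the components according to which $U_t$ they meet, we write
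\[
[\ca X_p]=\sum_{t\in\mathscr H_p}W_{p,t}+W_{p,\infty},
\]
where the components of $W_{p,\infty}$ meet no $U_t$. By Lemma \ref{lem:torsion}, $\mu_b$ has degree zero on each component of $W_{p,\infty}$. Put $\rho_p(t)=\deg(\mu_b\cap W_{p,t})$. Then $\rho_{b,v}=\rho_p$ for every $v$ centred at $p$.

Suppose $p'$ specialises to $p$, and specialise cycles along a discrete valuation ring joining these points. By flatness $[\ca X_{p'}]$ specialises to $[\ca X_p]$. Since $U_t$ is open, it can meet the specialisation of a component of $\ca X_{p'}$ only if it meets that component. Hence $W_{p',t'}$ specialises to the sum of the $W_{p,t}$ over those $t$ which map to $t'$, plus a combination of components of $W_{p,\infty}$. Specialisation preserves degrees, so $\rho_p$ pushes forward to $\rho_{p'}$. Thus the germs $\rho_p$ are compatible with generisation, and define a section over $T$.

The map $T\to S$ is proper, and has geometrically connected fibres by Zariski's connectedness theorem, so the section descends to $S$. There it is Galois invariant, because $\mu_b$ is pulled back from the moduli stack. The Galois group acts transitively on the geometric fibres of $S\to\Mbar_{g,1}$, so the section descends to $\Mbar_{g,1}$.
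\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:level}]
Every stable graph arises from a place. First fix a graph $\Gamma$, and drop it from the notation. The measure $\rho_b$ is unchanged by relabelling the markings in $b$; write $\rho$ for its value on a sum of $g$ distinct markings. Let $w$ be in the support of $\mu_{b,v}$, and put $t=\trop_w(y-b)$. Pushing Lemma \ref{lem:key} forward gives
\begin{equation}\label{eq:translate}
\rho_{b+c}=\delta_t*\rho_{y+c},
\end{equation}
where $\delta_t*$ denotes translation by $t$. Every $t$ in the support of $\rho_b$ arises in this way.

Take $c=0$ and $b$ a sum of distinct markings. We see that $\rho$ is invariant under the subgroup $H$ generated by its support. So $H$ is finite and $\rho$ is uniform on $H$. For general $b$ and $c=0$, we see that $\rho_b$ is uniform on a coset $\chi(b)$ of $H$, and that this coset contains $\trop_w(y-b)$ for every $w$ in the support of $\mu_{b,v}$.

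Now \eqref{eq:translate} reads $\chi(b+c)=\chi(b)+\chi_0(c)$, where $\chi_0(c)=\chi(y+c)$ does not depend on $b$. Hence $\chi_0$ is a homomorphism on $\Lambda_0$. By symmetry it takes the same value on $x_1-x_2$, on $x_2-x_3$, and on their sum, so it kills all $x_i-x_j$. Thus $\chi(b)=0$ whenever $b$ does not involve $\omega$.

We now vary $\Gamma$, using Lemma \ref{lem:constant}. Let $R$ be the graph with one vertex and $g$ loops. Its automorphisms act on $H_1(R,\bb Z)=\bb Z^g$ by all signed permutations. If $g\ge2$, then $R$ is a contraction of the graph with two vertices joined by three edges, and with $g-2$ loops and the leg at the first vertex. This contraction is an isomorphism on $H_1$. Exchanging the contracted edge with one parallel to it acts on the standard basis by $\gamma_1\mapsto-\gamma_1$, $\gamma_2\mapsto\gamma_2-\gamma_1$, fixing the other $\gamma_i$. Together these transformations generate $\on{GL}_g(\bb Z)$.

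So $H_R$ is a finite $\on{GL}_g(\bb Z)$-invariant subgroup of $(\bb Q/\bb Z)^g$, and is therefore the full $m$-torsion for a unique $m$. For $g\ge2$ the quotient $(\bb Q/\bb Z)^g/H_R\cong(\bb Q/\bb Z)^g$ has no non-zero invariants, so $\chi_R(b)=0$ for twisted $b$ as well. Finally, every graph with first Betti number $g$ contracts to $R$, inducing an isomorphism on $H_1$, and every stable graph is a contraction of such a graph. This gives the claim for all $\Gamma$.
\end{proof}

\section{Comparison with the double ramification cycle}\label{sec:comparison}

We write $Z^{(m)}_a=m^{-2g}\bDRC_{ma}$. A system of level $m$ satisfies a mixed form of \eqref{eq:mult} with these classes.

\begin{proposition}\label{prop:mixed}
If $D$ has level $m$, then $D_{a'}\cdot Z^{(m)}_a=D_{a'}\cdot Z^{(m)}_{a+a'}$ for all $a,a'\in\Lambda_0$.
\end{proposition}
\begin{proof}
Fix $I$, let $a$ and $a'$ range over the elements supported in $I$, and fix $b\in\Lambda_g$ supported in $I$. Call a collection of classes $\Psi_a$ \emph{invariant} if $D_{a'}\Psi_a=D_{a'}\Psi_{a+a'}$ for all $a$ and $a'$. Invariant collections form a $\bb Q$-algebra. By \eqref{eq:mult}, for any class $\gamma$ independent of $a$, the collection $\int_y\mu_{a+b}\,\gamma$ is invariant. By (J1) it suffices to show that $f(ma)$ and $\eta(ma)$ are invariant.

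For $w$ in the support of $\mu_{a+b,v}$, Proposition \ref{prop:level} gives
\begin{equation}\label{eq:same_trop}
\trop_w(m(y-b))=\trop_w(ma).
\end{equation}
The divisor $f(m(y-b))$ is vertical, since it lies over the boundary of $S$. By \eqref{eq:green}, \eqref{eq:same_trop} and (J2), the divisors $\langle\mu_{a+b},f(m(y-b))\rangle$ and $f(ma)$ take the same value at every place. So they are equal, and $f(ma)$ is invariant.

For $\eta$ we consider the invariant collection
\[
\xi'_a=\int_y\mu_{a+b}\,\xi(m(y-b))\in B^1(K_I(C)).
\]
By \eqref{eq:generic} the classes $\xi'_a$ and $\xi(ma)$ agree on $C_{K_I}$, so their difference is represented by a vertical divisor $\phi$. By Lemma \ref{lem:formal}(2) and (3), the multidegree of $\xi'_a$ at $v$ is the pushforward of
\[
\sum_w\mu_{a+b,v}(w)\,\xi(m(y-b))_w=\sum_w\mu_{a+b,v}(w)\,\xi(ma)_w,
\]
where we have used \eqref{eq:same_trop} and (J2). By Lemma \ref{lem:formal}(1) this pushforward is $\xi(ma)_v$. Hence $\phi$ has multidegree zero at every place.

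By Zariski's lemma, on any regular model of $C$ over $\ca O_v$ on which it is defined, $\phi$ is then a multiple of the special fibre. That is, $\phi$ is constant on the places above $v$. Since $\xi'_a+\xi(ma)$ has degree zero, \eqref{eq:green} gives $\langle\xi'_a+\xi(ma),\phi\rangle=0$. We conclude that
\[
\eta(ma)=\int_C\xi(ma)^2=\int_C(\xi'_a)^2,
\]
and the right hand side is invariant.
\end{proof}

\begin{lemma}\label{lem:Z}
The classes $Z^{(m)}_a$ form a logarithmic multiplicative system of level $m$.
\end{lemma}
\begin{proof}
They are logarithmic and satisfy \eqref{eq:mult} by \cite{HPS}. Condition (i) holds because $\ca J$ and its sections are compatible with forgetful maps. Condition (ii) holds because $[m]^*[e]=m^{2g}[e]$ on an abelian scheme of relative dimension $g$ \cite{DM}.

Let $l$ be the level. The class $Z^{(m)}_{b-y}$ is supported inside the open on which $m(b-y)$ extends to $\ca J$. So $m\trop_w(y-b)=0$ on the support of its multidegrees, and $l$ divides $m$. Iterating \eqref{eq:mult} for $\bDRC$ then gives $Z^{(l)}_{a'}Z^{(m)}_a=Z^{(l)}_{a'}Z^{(m)}_{a+a'}$, and Proposition \ref{prop:mixed} gives the same with $l$ and $m$ exchanged. Therefore $\int_yZ^{(m)}_{b-y}Z^{(l)}_{y-b}$ equals both $g!\,Z^{(m)}_0$ and $g!\,Z^{(l)}_0$. As $\bDRC_0=(-1)^g\lambda_g\ne0$, we get $l=m$.
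\end{proof}

\begin{proposition}\label{prop:criterion}
Let $D$ be a multiplicative system, and $m\ge1$. Suppose that for some $b\in\Lambda_g$ supported in $I$, the classes $D_{b-y}$ and $Z^{(m)}_{b-y}$ have the same multidegree at every place of $K_I$. Then $D=Z^{(m)}$.
\end{proposition}
\begin{proof}
Write $Z=Z^{(m)}$ and $\Delta=D-Z$. The multidegrees determine the level, so $D$ has level $m$ by Lemma \ref{lem:Z}. From \eqref{eq:mult}, Proposition \ref{prop:mixed} and \eqref{eq:generic} we obtain, for every $a\in\Lambda_0$,
\begin{align*}
\int_yD_{b-y}D_{a+y-b}&=g!\,D_a,&\int_yD_{b-y}Z_{a+y-b}&=g!\,Z_a,\\
\int_yZ_{b-y}D_{a+y-b}&=g!\,Z_a,&\int_yZ_{b-y}Z_{a+y-b}&=g!\,Z_a.
\end{align*}
Hence $g!\,\Delta_a=\int_y\Delta_{b-y}\Delta_{a+y-b}$. Applying this $l$ times, with disjoint sets of variables $y^1,\dots,y^l$, gives
\[
(g!)^l\Delta_a=\int_{y^1,\dots,y^l}\Delta_{b-y^1}\cdots\Delta_{b-y^l}\cdot\Delta_{a+y^1+\dots+y^l-lb}.
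\]
The product of the first $l$ factors is $\Delta_{b-y}^{\boxtimes l}$, which vanishes for $l$ large by Lemma \ref{lem:nil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:b}]
(1) A numerically trivial class $\alpha$ has multidegree zero. Indeed, given a non-trivial place $v$ and a place $w$ above it, take a map of models $\pi\colon\ca X_0\to T_0$ on which both are centred on prime divisors. If $W$ is the divisor of $w$ and $h$ is ample on $T_0$, then $\alpha\cdot W\cdot\pi^*h^{\dim T_0-1}$ is a positive multiple of $\alpha_v(w)$. Taking total masses deals with the trivial place. Now apply Proposition \ref{prop:criterion} with $b=gx_1$ and $m=1$.

(2) If there were such a modification, one flat model $\ca X\to T$ would serve for all the classes $\mu_b$ with $b=gx_1+j(x_1-x_2)$, $j\in\bb Z$, where $I=\{1,\dots,n-g\}$. Let $d$ be the degree of the fibres with respect to a relatively ample line bundle. For any $v$, the special fibre of the normalised model has at most $d$ components, so all the $\mu_{b,v}$ are supported on one set of at most $d$ places.

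Choose $v$ so that $x_1$ and $x_2$ retract to points at distance $1$ on a loop of length $d+1$. Then $\trop_v(x_1-x_2)$ has order $d+1$, so $\trop_v(b)$ takes $d+1$ values. By Proposition \ref{prop:level}, each of these equals $\trop_w(y)$ for some $w$ in our set, a contradiction.
\end{proof}

\section{Uniqueness in the logarithmic Chow ring}\label{sec:log}

It remains to show that the multidegrees of a logarithmic system are determined by its level. Put $P=\{0\}\cup I$. Stable reduction attaches to a place $v$ of $K_I$ a point $\Theta(v)$ of the tropical moduli space $M^{\trop}_{g,P}$ \cite{ACP}, and every tropical curve with rational edge lengths arises in this way. A place $w$ of $K_I(C^g)$ likewise gives a tropical curve $\Theta(w)$, marked by the set $P'$ obtained from $P$ by adding $y_1,\dots,y_g$.

\begin{lemma}\label{lem:log}
Let $\alpha\in\on{logCH}^g_{\bb Q}(\Mbar_{g,P'})$.
\begin{enumerate}
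\item If the pushforward of $\alpha_v$ along $w\mapsto\Theta(w)$ is zero, then $\alpha_v=0$.
\item There is a closed subset $\Sigma\sub M^{\trop}_{g,P}$ such that $\alpha_v=0$ if and only if $\Theta(v)\in\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
The forgetful map $\Mbar_{g,P'}\to\Mbar_{g,P}$ is toroidal. After barycentric subdivision, \cite[\S4]{AK} gives logarithmic blowups of source and target for which the induced map $\pi\colon\ca X\to\ca T$ is equidimensional, $\ca T$ is smooth, and $\alpha$ is defined on $\ca X$. As $\ca X$ is Cohen--Macaulay, $\pi$ is flat, and we can use it to compute multidegrees.

Let $O$ be a stratum of $\ca T$. Each component of a geometric fibre over $O$ has its generic point in a stratum $O'$ of $\ca X$ which is smooth of relative dimension $g$ over $O$. The normalisation of the closure of $O'$ in $\pi^{-1}(O)$ is proper over $O$, and \'etale locally it is the product of $O$ with a toric variety. So it is flat with normal geometric fibres, and its Stein factorisation is a connected finite \'etale cover of $O$. It follows that $\alpha$ has the same degree $d(O')$ on all fibre components belonging to $O'$.

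If $w$ is a component of the normalised model over $\ca O_v$, then $\alpha_v(w)$ is a positive multiple of $d(O')$, where $O'$ contains the centre of $w$. This stratum is determined by $\Theta(w)$, so there is no cancellation in the pushforward, which proves (1).

We also see that $\alpha_v=0$ exactly when $d(O')=0$ for all such $O'$ over the stratum $O$ containing the centre of $v$. By specialisation of cycles, this condition passes from $O$ to every stratum whose closure contains $O$. It therefore defines a union $\Sigma$ of closed cones, which proves (2).
\end{proof}

Fix $m\ge1$. Let $\Theta$ be a marked tropical curve with first Betti number $g$, and let $\Gamma$ be the metric graph obtained by forgetting all markings but $x_0$. We call the vertices of $\Gamma$ and the retractions of the markings \emph{special points}. A tuple in $\Gamma^g$ is \emph{regular} if its entries are distinct, are not special, and have connected complement. The sum of a regular tuple is a break divisor, and each class of degree $g$ contains exactly one break divisor \cite{MZ}, \cite[Theorem 1.1]{ABKS}. For $b\in\Lambda_g$ not involving $\omega$, we say that $(b,\Theta)$ is \emph{general} if every tuple whose sum lies in $\trop(b)+\Pic^0(\Gamma)[m]$ is regular.

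\begin{lemma}\label{lem:general}
Suppose $b$ has coefficient $\pm2$ at each of $g$ markings, and that the tuple $u\in\Gamma^g$ of their retractions is regular with respect to the other markings. Then there is a dense open subset of a neighbourhood of $u$ such that moving these $g$ markings to any point of it makes $(b,\Theta)$ general.
\end{lemma}
\begin{proof}
The special points for the other markings cut $\Gamma^g$ into cells, and the sum map to $\Pic^g(\Gamma)$ is affine on each. Moving one point at unit speed along an edge has as velocity the class of that edge in $H^1(\Gamma,\bb Z)$. These classes form a basis on the regular cells, and span a space of dimension less than $g$ on the others.

Fix one of the finitely many $t\in\Pic^0(\Gamma)[m]$. The class $\trop(b)+t$ is an affine function of $u$ of rank $g$. So for $u$ outside a closed nowhere dense set it avoids the images of the non-regular cells. There it is represented by a regular tuple $u'$, unique up to order, which is locally an affine function of $u$. The linear part of this function has even integer entries, so none of the equations $u'_i=u_j$ holds on an open set. Removing their solutions proves the lemma.
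\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
By Lemma \ref{lem:Z} the $Z^{(m)}$ are logarithmic multiplicative systems. Conversely, let $D$ be a logarithmic multiplicative system, of level $m$, and put $\Delta=D-Z^{(m)}$. For untwisted $b\in\Lambda_g$, write $\nu_{b,v}$ for the multidegree of $\Delta_{b-y}$ at $v$. By Proposition \ref{prop:criterion} it suffices to show that $\nu_{gx_1,v}=0$ for all places $v$ of $K_{\{1\}}$.

We first claim that $\nu_{b,v}=0$ whenever $(b,\Theta(v))$ is general. Push $\nu_{b,v}$ forward to $\Gamma_v^g$ along $w\mapsto(\tau_w(y_j))_j$. By Proposition \ref{prop:level}, applied to both systems, the result is supported on tuples with sum in $\trop_v(b)+\Pic^0(\Gamma_v)[m]$, and has mass zero over each of these classes. Each class has a single representing tuple up to order, and the measure is symmetric in the $y_j$. So the pushforward is zero. These tuples are regular, so $\Theta(w)$ is obtained from $\Theta(v)$ by attaching legs at the points $\tau_w(y_j)$. The claim now follows from Lemma \ref{lem:log}(1).

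Combining the claim with Lemmas \ref{lem:general} and \ref{lem:log}(2), we obtain:
\begin{equation}\label{eq:limit}
\nu_{b,v}=0\quad\text{whenever $(b,\Theta(v))$ satisfies the hypothesis of Lemma \ref{lem:general}.}
\end{equation}

We reduce to this situation by translating. Let $b=gx_1$, and let $v$ be a place of $K_{\{1\}}$ such that $\Gamma_v$ has first Betti number $g$. Put
\[
c=2(x_2+\dots+x_{g+1})-2gx_1\in\Lambda_0.
\]
We can extend $v$ to a place $v'$ of $K_{\{1,\dots,g+1\}}$ with any prescribed rational tuple $u=(\tau_{v'}(x_2),\dots,\tau_{v'}(x_{g+1}))$. By Lemma \ref{lem:general} we may arrange that $u$ is regular with respect to $x_0$ and $x_1$, and that $(b+c,\Theta(v'))$ is general. By the claim, $D_{b+c-y}$ and $Z^{(m)}_{b+c-y}$ have the same multidegree at $v'$. It is non-zero, so we can choose $w$ in its support. Lemma \ref{lem:key}, applied to both systems with $b+c$ and $-c$, gives
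\[
\nu_{b,w}=\nu_{y-c,w}.
\]
Since $(b+c,\Theta(v'))$ is general, the points $\tau_w(y_j)$ avoid the entries of $u$. Thus $(y-c,\Theta(w))$ satisfies the hypothesis of Lemma \ref{lem:general}, for the markings $x_2,\dots,x_{g+1}$. By \eqref{eq:limit} we get $\nu_{b,w}=0$, and then $\nu_{b,v}=0$ by Lemma \ref{lem:formal}(1).

Tropical curves with rational edge lengths and first Betti number $g$ are dense in the tropical moduli space. By Lemma \ref{lem:log}(2) we deduce that $\nu_{b,v}=0$ for all $v$, and so $D=Z^{(m)}$.

Finally $Z^{(m)}_0=m^{-2g}(-1)^g\lambda_g$, so $Z^{(m)}$ can push forward to $\DRC$ only if $m=1$. In that case it does, by \cite[Theorem 1.1]{HPS}.
\end{proof}

\section{Failure of uniqueness in the $b$-Chow ring}\label{sec:failure}

In this section we prove Theorem \ref{thm:sharp}, beginning with the one case in which uniqueness survives.

\subsection*{Genus one}

Let $D$ be a multiplicative system in genus $1$ which pushes forward to $\DRC$. The stack $\Mbar_{1,1}$ has no non-trivial regular modifications, so $D_{\ul0}=-\lambda_1$. On $\Mbar_{1,2}$ the class $\bDRC_{(1,-1)}$ is that of the section $\delta$ along which the two markings collide, and $\delta^2=-\lambda_1\delta$. On some regular modification we can write $D_{(1,-1)}=\delta+\epsilon$, with $\epsilon$ a combination of exceptional curves. Taking degrees in the relation $D_{(1,-1)}D_{\ul0}=D_{(1,-1)}^2$ gives $\deg\epsilon^2=0$. The intersection form on exceptional curves is negative definite, so $\epsilon=0$. Now Theorem \ref{thm:b}(1) shows that $D=\bDRC$.

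\subsection*{Higher genus}

Let $g\ge2$, and let $\ca M'\to\Mbar_g$ be the blowup of a closed point $p$, with exceptional divisor $E_p$. Let $\ca J'$ be the dilatation of $\ca J_{\ca M'}$ along the unit section over $E_p$, as in \cite[\S3.2]{BLR}: we blow up $e(E_p)$ and remove the strict transform of the preimage of $E_p$. This is a smooth separated commutative group scheme over $\ca M'$, equal to $\ca J$ away from $E_p$. Its Lie algebra is $\bb E^\vee(-E_p)$, where $\bb E$ is the Hodge bundle.

Define $D^p_{\ul a}$ in the same way as $\bDRC_{\ul a}$, with $\ca J'$ in place of $\ca J$. Explicitly, after pullback to $\Mbar_{g,n}$ the group scheme $\ca J'$ is open in a blowup of a compactified jacobian; we resolve the section $\omega^{\otimes k}(-\sum_ia_ix_i)$ to a map to this blowup, and pull back the unit section of $\ca J'$. The result depends only on $\ca J'$, and so satisfies Definition \ref{def:system}(i). It satisfies \eqref{eq:mult} because the proofs of \cite[Lemma 3.1 and Theorem 5.3]{HPS} apply to any such group scheme.

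The difference $D^p_{\ul a}-\bDRC_{\ul a}$ is supported over $p$. Its pushforward to $\Mbar_{g,n}$ is thus a class of dimension $2g-3+n$ supported on a fibre of dimension $n$, and so vanishes. Hence $D^p$ is a multiplicative system which pushes forward to $\DRC$. On the other hand
\[
D^p_{\ul0}=c_g(\bb E^\vee(-E_p))=(-1)^g(\lambda_g+E_p^g).
\]
Multiplying by $E_p^{2g-3}$ shows that $E_p^g\ne E_q^g$ for $p\ne q$, so the systems $D^p$ are pairwise distinct.

\subsection*{A fixed number of markings}

Let $(g,n)\ne(1,1)$, so that $g<\dim\Mbar_{g,n}$. Blow up a zero-dimensional stratum of $\Mbar_{g,n}$ whose graph is a tree with $g$ loops attached. This is a logarithmic blowup; let $E$ be its exceptional divisor. The class $E^g$ is non-zero and pushes forward to zero.

By \cite[\S7]{HPS}, each $\bDRC_{\ul a}$ is defined on a modification which is an isomorphism over the locus of treelike curves, so $\bDRC_{\ul a}\cdot E=0$. For $q\in\bb Q$, the classes $D_{\ul a}=\bDRC_{\ul a}+qE^g$ therefore satisfy
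\[
D_{\ul a}\cdot D_{\ul b}=\bDRC_{\ul a}\cdot\bDRC_{\ul b}+q^2E^{2g}=D_{\ul a}\cdot D_{\ul a+\ul b},
\]
and they push forward to $\DRC_{\ul a}$. This completes the proof of Theorem \ref{thm:sharp}.\qed

\end{document}
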